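\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}

\newcommand{\RUB}{R_{\text{UB}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Private Data Transfer with\\ Many Files and Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice holds $N$ files, and each of $M$ customers wants one of them. A customer's choice must stay hidden from all the other parties together, and no group of customers may learn anything about the files its members did not choose. The parties have a binary erasure broadcast channel with independent erasures and a public discussion channel. Mishra, Sharma, Dey and Prabhakaran found the capacity for two files and two honest-but-curious customers. For larger databases their bounds differ by a factor of up to $N-1$.

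We find the capacity for any number of customers in three cases: when $N=2$; for every $N$ when at most one erasure probability exceeds $1/2$; and for every channel once $N$ passes an explicit threshold. For two customers with erasure probabilities $\epsilon_1,\epsilon_2$, it suffices that $N(1-\epsilon_1)(1-\epsilon_2)\geq1$. In all three cases the capacity is the same when the customers are malicious. For the remaining two-customer channels we improve the lower bound. We also prove that our threshold is asymptotically sharp for the class of protocols in which the customers' messages do not depend on the values of the received bits.
\end{abstract}

\section{Introduction}

A server, Alice, stores $N$ files and has $M$ customers, each entitled to one file. No customer wants his selection to become known, even if Alice pools her information with all the other customers. Alice in turn requires that any group of customers learn only the files that its members selected. All guarantees are to be information theoretic. This is the \emph{private data transfer} problem, introduced for $M=2$ by Mishra, Sharma, Dey and Prabhakaran~\cite{MSDP}. Noiseless communication does not suffice for it, so, as in~\cite{MSDP}, Alice is given a broadcast channel which erases each bit for customer $k$ independently with probability $\epsilon_k$.

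For $M=2$, the capacity is shown in~\cite{MSDP} to be at most
\begin{equation}\label{eq:old}
\min\Big(\epsilon_2(1-\epsilon_1),\ \epsilon_1(1-\epsilon_2),\ \frac{\epsilon_1\epsilon_2}{N-1}\Big),
\end{equation}
and the main theorem there is that equality holds for $N=2$. For $N>2$ the lower bound of~\cite{MSDP} meets \eqref{eq:old} for no $\epsilon_1,\epsilon_2\in(0,1)$. It is smaller by a factor $N-1$ unless both erasure probabilities exceed $1-1/N$. Larger databases, more users and malicious behaviour are all listed there as open directions.

Two neighbouring problems are better understood.
\begin{enumerate}
\item[(i)] \emph{Oblivious transfer (OT) to one receiver.} Ahlswede and Csisz\'ar~\cite{AC} found the $1$-of-$2$ string OT capacity of the erasure channel. Shekofteh and Chou~\cite{SC} recently extended this to the retrieval of several files out of $N$. The $1$-of-$2$ capacity is unchanged when the parties are malicious~\cite{PDMN,DN}.
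\item[(ii)] \emph{OT over broadcast channels.} Mishra, Dey, Prabhakaran and Diggavi~\cite{MDPD} showed that $1$-of-$N$ OT has capacity $\epsilon_2\min(\epsilon_1/(N-1),1-\epsilon_1)$ when the second receiver is a colluding eavesdropper. They, and later Aghaee, Deppe and Boche~\cite{ADB}, also studied two receivers who choose from separate pairs of files.
\end{enumerate}

One can run the wiretapped protocol of~\cite{MDPD} once for each customer. This attains at least half of \eqref{eq:old}, and exactly half when $\epsilon_1,\epsilon_2\leq1-1/N$. We know of no earlier capacity result for private data transfer with $N>2$ or with $M>2$.

We show that \eqref{eq:old}, suitably extended to $M$ customers, is the capacity of every channel for all sufficiently large $N$. It is also the capacity for all $N$ if at most one $\epsilon_k$ exceeds $1/2$, and for all channels if $N=2$. The main new idea is to let each customer label a channel use by a \emph{set} of files, and to choose the sets of different customers so that they intersect. No bit erased for all the customers is then wasted.

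Section~\ref{sec:problem} states the problem and the main result, and Section~\ref{sec:proof} gives the protocol. Section~\ref{sec:weak} has new lower and upper bounds for the remaining parameters, where we do not determine the capacity in general. Detailed proofs are in the appendices.

\section{Problem Statement and Main Result}\label{sec:problem}

Let $N,M\geq2$ and $\cN=\{0,\ldots,N-1\}$. Alice has $m$-bit files $\bK=(K_j)_{j\in\cN}$, and customer $k\in\{1,\ldots,M\}$ has a choice $U_k\in\cN$. Files and choices are independent and uniform. When Alice broadcasts a bit $X$, customer $k$ observes the output $Y_k$ of a BEC($\epsilon_k$), where $0<\epsilon_k<1$. All erasures are independent. We write
\[
p_k=1-\epsilon_k,\qquad \epsilon=\epsilon_1\epsilon_2\cdots\epsilon_M,
\]
and number the customers so that $p_1\leq\cdots\leq p_M$.

\begin{definition}
In an $(n,m)$-\emph{protocol}, Alice uses the broadcast channel $n$ times. Before, between and after these uses, all parties may talk over a noiseless public channel, for an almost surely finite number of rounds. Each party may use private randomness. With $\bF$ the public transcript, the \emph{views} of Alice and of customer $k$ are
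\[
V_A=(\bK,X^n,\bF),\qquad V_k=(U_k,Y_k^n,\bF).
\]
Customer $k$ computes an estimate $\hat K_k$ from $V_k$.
\end{definition}

For a set $\cC$ of customers, called a \emph{coalition}, let $V_\cC$ and $U_\cC$ be their views and choices. Let $\bK\setminus K_{U_\cC}$ be the list of files that none of them chose.

\begin{definition}\label{def:ach}
A rate $R$ is \emph{achievable} if there are $(n,m)$-protocols with $m/n\to R$ such that, for every $\cC$,
\begin{align}
P[\hat K_k\neq K_{U_k}\text{ for some }k]&\to0,\label{eq:c1}\\
I(U_{\cC^c};V_A,V_\cC)&\to0,\label{eq:c2}\\
I(U_{\cC^c},\bK\setminus K_{U_\cC};V_\cC\mid U_\cC)&\to0.\label{eq:c3}
\end{align}
The \emph{capacity} $C_P$ is the supremum of the achievable rates.
\end{definition}

For $M=2$ these conditions are equivalent to those of~\cite{MSDP}, so $C_P$ is the $2$-private capacity $C_{2P}$ of that paper. They concern honest-but-curious parties. We also consider a stronger requirement.

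\begin{definition}\label{def:mal}
A rate is \emph{achievable against malicious customers} if the protocols of Definition~\ref{def:ach} have the following further property. Let a coalition $\cC$ use an arbitrary joint strategy, whose randomness is included in $V_\cC$, while the other parties follow the protocol. The protocol may tell Alice to abort. Then, uniformly over the strategies:
\begin{enumerate}
\item[(i)] \eqref{eq:c2} holds for $\cC$;
\item[(ii)] the probability that Alice does not abort and some customer outside $\cC$ errs tends to $0$;
\item[(iii)] there is a random set $\cU\subseteq\cN$, independent of $\bK$, with $|\cU|\leq|\cC|$ and $I(\bK;V_\cC\mid\cU,K_\cU)\to0$.
\end{enumerate}
\end{definition}

Call customer $k$ \emph{weak} if $\epsilon_k>1/2$, and let $r$ be the number of weak customers. Define
\[
\RUB=\min\Big(\frac{\epsilon}{N-1},\ \min_k\,p_k\prod_{l\neq k}\epsilon_l\Big).
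\]
Our main result is the following.

\begin{theorem}\label{thm:main}
We always have $C_P\leq\RUB$. Moreover,
\[
C_P=\RUB
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $N=2$;
\item[(b)] $r\leq1$;
\item[(c)] $r=2$ and $Np_1p_2\geq1$, or\\ $r\geq3$ and $Np_1\cdots p_r\geq1+2p_{r-1}p_r$.
\end{enumerate}
\end{theorem}

In particular, $Np_1\cdots p_r\geq3/2$ always suffices. The main theorem of~\cite{MSDP} is case (a) with $M=2$. For $M=2$ and $N\geq4$, the channels not covered have $p_1,p_2<1/2$ and $p_1p_2<1/N$. They occupy an area $(1+\ln(N/4))/N$ of the unit square. As an example, take $N=9$ and $\epsilon_1=\epsilon_2=2/3$. The protocol of~\cite{MSDP} has rate $1/144$, repeating that of~\cite{MDPD} gives $1/36$, and the capacity is $1/18$.

\begin{theorem}\label{thm:mal}
In cases (a)--(c), every $R<\RUB$ is achievable against malicious customers.
\end{theorem}

Theorem~\ref{thm:main} is proved in the next section, and Theorem~\ref{thm:mal} in Appendix~\ref{app:mal}.

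\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the ideas behind the protocol. Alice broadcasts uniform bits. For each position, customer $k$ announces a \emph{label} $S_k\subseteq\cN$ which contains $U_k$ if and only if he received the bit. Suppose a distribution on subsets of $\cN$ contains each file with probability $p_k$. Then he can make his label follow this distribution whatever $U_k$ is, and so it reveals nothing. The good and bad sets of~\cite{AC,MSDP,SC} correspond to labels with one element. As in~\cite{MSDP}, the customers speak in turn, and later ones adapt to earlier ones.

Suppose that a file $j$ lies in all the labels of a position. Every customer who wants $K_j$ then knows that bit, so Alice can use it to protect $K_j$. If the bit is erased for everybody, then nobody chose $j$. Thus, if the labels always intersect, each of the roughly $n\epsilon$ bits erased for everybody protects an unchosen file. There are at most $N-1$ such files, and by symmetry each gets at least $n\epsilon/(N-1)$ secret bits. Other bits assigned to these files may be known to the customers, but coset coding~\cite{OW} makes this harmless. Finally, each customer can keep a fraction $p_k$ of the running intersection. This is why the threshold involves the product $Np_1p_2\cdots$.

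Formally, a \emph{labelling} consists of conditional distributions $q_k(S_k\mid S_1,\ldots,S_{k-1})$, $k=1,\ldots,M$, on subsets of $\cN$, and a function $J(S_1,\ldots,S_M)\in\cN\cup\{\bot\}$. We require
\begin{equation}\label{eq:marg}
\sum_{S\ni u}q_k(S\mid S_1,\ldots,S_{k-1})=p_k
\end{equation}
for all $k$, $u$ and $S_1,\ldots,S_{k-1}$. With probabilities taken under $q=q_1\cdots q_M$, put
\begin{align*}
\alpha&=\min_{j,k}P[J=j,\ j\in S_k],\\
\beta&=\max_j\max_{u_1,\ldots,u_M\neq j}P[J=j,\ u_k\in S_k\text{ for some }k].
\end{align*}

\begin{protocol}\label{prot}
Let $0<R<\alpha-\beta$ and $0<5\delta<\alpha-\beta-R$. Let $m=\lfloor nR\rfloor$ and $m'=\lceil n(\beta+2\delta)\rceil$. Arithmetic is over $\mathbb{F}_2$.
\begin{enumerate}
\item \textbf{Alice} broadcasts $n$ independent uniform bits $X^n$.
\item \textbf{Customer $k$}, for $k=1,\ldots,M$ in turn, publishes a label $S_{k,i}$ for each position $i$. He draws it from $q_k(\cdot\mid S_{1,i},\ldots,S_{k-1,i})$, conditioned to contain $U_k$ if he received $X_i$, and conditioned not to contain $U_k$ otherwise. The draws use independent randomness.
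\item \textbf{Alice} forms the disjoint sets
\[
L_j=\{i:J(S_{1,i},\ldots,S_{M,i})=j\},\quad j\in\cN.
\]
\item \textbf{Alice} draws, independently for each $j$, a uniform private string $Q_j\in\mathbb{F}_2^{m'}$ and uniform matrices $G_j,G_j'$ of sizes $|L_j|\times m$ and $|L_j|\times m'$. She publishes the matrices and
\[
T_j=G_jK_j+G_j'Q_j+X^n|_{L_j}.
\]
\item \textbf{Customer $k$} takes $j=U_k$, keeps the coordinates of $T_j$ at which he knows $X^n$, and solves for $(K_j,Q_j)$.
\end{enumerate}
\end{protocol}

\begin{lemma}\label{lem:rate}
For every labelling, $C_P\geq\alpha-\beta$.
\end{lemma}

The proof is in Appendix~\ref{app:rate}. It rests on three facts.
\begin{itemize}
\item The labels have the same distribution for all choices.
\item A customer who chose $j$ obtains about $n\alpha$ or more random equations in $m+m'$ unknowns.
\item A coalition in which nobody chose $j$ obtains at most about $n\beta$ such equations, and $Q_j$ masks all of them.
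\end{itemize}

\subsection*{The labellings}

Let $\rho_k=\min(p_k,\epsilon_k/(N-1))$, so that
\[
\RUB=\min_k\rho_k\prod_{l\neq k}\epsilon_l.
\]
We use three rules for customer $k$. Each satisfies \eqref{eq:marg}.
\begin{itemize}
\item $\mathrm{Single}(\rho)$, for $0\leq\rho\leq\rho_k$. Each $\{j\}$ has probability $\rho$, the set $\cN$ has probability $p_k-\rho$, and $\emptyset$ has probability $\epsilon_k-(N-1)\rho$.
\item $\mathrm{Select}(A)$, for $A\subseteq\cN$ with $p_k(|A|+1)\geq1$. Each $\{j\}$ with $j\in A$ has probability $\epsilon_k/|A|$, and so does $\cN\setminus A$. The set $\cN$ has the remaining probability $p_k-\epsilon_k/|A|\geq0$.
\item $\mathrm{Thin}(A)$, for $A\subseteq\cN$. The size of $S_k\cap A$ is $\lfloor p_k|A|\rfloor$ or $\lceil p_k|A|\rceil$, with mean $p_k|A|$. Given its size, this subset of $A$ is uniform. Each file outside $A$ is included independently with probability $p_k$.
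\end{itemize}
A customer who is not weak can use $\mathrm{Select}(\{j\})$, and then $S_k=\{j\}$ with probability $\epsilon_k$. Wherever we specify nothing else, the rule is $\mathrm{Single}(0)$ and $J=\bot$.

\emph{Case (a).} Each customer uses $\mathrm{Single}(\rho_k)$, and $J=j$ if $S_1\cup\cdots\cup S_M=\{j\}$. Then $\beta=0$. Since $N=2$, we have $P[S_l\subseteq\{j\}]=\epsilon_l$. Hence
\[
P[J=j,\ j\in S_k]=\rho_k\prod_{l\neq k}\epsilon_l,
\]
and $\alpha=\RUB$.

\emph{Case (b).} Customer $1$ uses $\mathrm{Single}(\rho_1)$. If $S_1=\{j\}$, all the others use $\mathrm{Select}(\{j\})$. Set $J=j$ if every label equals $\{j\}$. Then $\beta=0$ and $\alpha=\rho_1\epsilon_2\cdots\epsilon_M\geq\RUB$.

\emph{Case (c).} Let $A_0=\cN$ and $A_k=S_1\cap\cdots\cap S_k$. Each customer $k<r$ uses $\mathrm{Thin}(A_{k-1})$, so that $|A_k|>p_k|A_{k-1}|-1$. Write $A=A_{r-1}$. By induction,
\[
p_r(|A|+1)>Np_1\cdots p_r-\sum_{i=2}^{r-1}p_i\cdots p_r\geq1.
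\]
The last step holds because the sum is empty for $r=2$, and is less than $p_{r-1}p_r(1+\frac12+\frac14+\cdots)$ for $r\geq3$. So customer $r$ can use $\mathrm{Select}(A)$, and he does. If $S_r=\{j\}$ with $j\in A$, the later customers use $\mathrm{Select}(\{j\})$. Set $J=j$ if $j\in A$ and $S_r=\cdots=S_M=\{j\}$.

When $J=j$, every label contains $j$. The labelling is invariant under permutations of $\cN$, so $P[J=j]=\alpha$ for all $j$. Fix $u_1,\ldots,u_M$, and for $j\in\cN$ put
\[
\pi_j=\E\left[\frac{\mathbf{1}\{j\in A,\ u_k\notin S_k\text{ for all }k<r\}}{|A|}\right].
\]
By \eqref{eq:marg}, $\sum_j\pi_j=\epsilon_1\cdots\epsilon_{r-1}$. We have $\pi_j=0$ for $j\in\{u_1,\ldots,u_{r-1}\}$. There are at most $N-1$ other terms, and they are equal by symmetry. Thus, for $j\notin\{u_1,\ldots,u_M\}$,
\[
P[J=j,\ u_k\notin S_k\text{ for all }k]=\pi_j\,\epsilon_r\cdots\epsilon_M\geq\frac{\epsilon}{N-1}.
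\]
Therefore $\alpha-\beta\geq\epsilon/(N-1)\geq\RUB$.

In all three cases, Lemma~\ref{lem:rate} gives $C_P\geq\RUB$.

\subsection*{Converse of Theorem~\ref{thm:main}}

The bound $C_P\leq\RUB$ is proved in Appendix~\ref{app:conv}. It is a direct extension of the converse in~\cite{MSDP}, which combines the secret key bound of~\cite{Maurer,AC93} with the OT bound of~\cite{AC}.

\section{Small Databases and Weak Channels}\label{sec:weak}

Below the threshold of case (c), the sets constructed above need not intersect. With two customers, Alice can compensate by publishing sums of bits. Each sum is useful to customer $2$ under several of his possible choices, as in the delivery phase of coded caching~\cite{MN}.

\begin{theorem}\label{thm:lower}
Let $M=r=2$, $g=\lceil Np_2\rceil$ and $y=(1-2p_2)\frac{N-1}{N-g}$. Then $0<y\leq\epsilon_2$ and
\[
C_P\geq\min\Big(p_1\epsilon_2,\ \frac{\epsilon_1\epsilon_2}{N-1+y/p_2}\Big).
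\]
The same bound holds against malicious customers. In particular:
\begin{enumerate}
\item[(i)] $C_P=\RUB=p_1\epsilon_2$ if $1/p_1-1/p_2\geq N-1$. When $p_2\leq1/N$, it suffices that $1/p_1-1/p_2\geq N-2$.
\item[(ii)] $C_P\geq\RUB/(1+\min(z,1/z))$, where $z=(N-1)p_2/\epsilon_2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}.

It is natural to ask whether $C_P=\RUB$ for all parameters. Call a protocol \emph{pattern-based} if each customer's messages depend on his channel output only through the positions of the erasures. The protocol of~\cite{MSDP} and our honest-but-curious protocols are of this kind. We also consider the channel whose symbols are $\ell$-bit packets, each erased as a whole, with the rate defined as $m/(n\ell)$. The rates of Theorems~\ref{thm:main} and~\ref{thm:lower} remain achievable there, by giving each bit the label of its packet.

\begin{theorem}\label{thm:limit}
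For every $\ell\geq1$, every achievable rate $R$ satisfies
\begin{equation}\label{eq:lim1}
R\leq p_1\cdots p_M+(M-1)\big(\epsilon-(N-1)R\big)+\frac{M^2}{\ell}.
\end{equation}
If $M=2$, it also satisfies
\begin{multline}\label{eq:lim2}
(N-1)R\leq\epsilon_1\epsilon_2+\frac{N-1}{\ell}\\
-\big(1-(N-1)p_1\big)^+(1-2p_2)^+.
\end{multline}
For pattern-based protocols the terms in $1/\ell$ can be omitted, even when $\ell=1$.
\end{theorem}

The proof is in Appendix~\ref{app:limit}. For pattern-based protocols, and for arbitrary protocols with sufficiently long packets, the theorem shows that our conditions are close to necessary.
\begin{itemize}
\item If $p_1\geq1/N$, then $\RUB=\epsilon/(N-1)$. By \eqref{eq:lim1}, this rate can be approached only if $(N-1)p_1\cdots p_M\geq\epsilon$. As $p_M\to0$, the ratio of this threshold on $N$ to that of case (c) tends to $1$.
\item If $M=r=2$ and $p_1<1/N$, then $\RUB=p_1\epsilon_2$. By \eqref{eq:lim2}, this rate can be approached only if $1/p_1-1/p_2\geq N-2$. For $p_2\leq1/N$ this is exactly the condition of Theorem~\ref{thm:lower}(i).
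\end{itemize}

\section{Future Work}

The capacity remains unknown outside the ranges of Theorems~\ref{thm:main} and~\ref{thm:lower}(i). We also do not know (i) whether the terms in $1/\ell$ in Theorem~\ref{thm:limit} can be removed for all protocols, which would show that \eqref{eq:old} is not always tight on the binary channel, or (ii) whether Theorem~\ref{thm:mal} extends to a malicious Alice.

\appendices

\section{Proof of Lemma~\ref{lem:rate}}\label{app:rate}

We first analyse Steps 4 and 5 in a form that also serves Appendices~\ref{app:mal} and~\ref{app:lower}. Identify a linear form in $X^n$ with its coefficient vector. Given disjoint sets $L_j$ and a space $\cW$ of forms, let
\[
\cW_j=\{w|_{L_j}:\ w\in\cW\text{ is supported in }\textstyle\bigcup_lL_l\}.
\]
Adding one generator to $\cW$ raises $\dim\cW_j$ by at most one. We write $\cW(X^n)$ for the values of the forms in $\cW$.

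\begin{lemma}\label{lem:code}
Fix the sets $L_j$, the space $\cW$ and $\cJ\subseteq\cN$. Probabilities below refer to the matrices of Step 4.
\begin{enumerate}
\item[(i)] Any fixed $m+m'+\delta n$ or more bits of $X^n|_{L_j}$, together with $T_j$, determine $K_j$, except with probability at most $2^{-\delta n}$.
\item[(ii)] Suppose that $\dim\cW_j\leq m'-\delta n$ for all $j\in\cJ$. Except with probability at most $N2^{-\delta n}$, the files $K_\cJ$ are independent of $(\cW(X^n),(T_j)_{j\in\cN},K_{\cN\setminus\cJ})$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For (i), a given nonzero vector is annihilated by the corresponding rows of $[G_j\ G_j']$ with probability at most $2^{-(m+m'+\delta n)}$. There are fewer than $2^{m+m'}$ such vectors.

For (ii), fix the matrices. All the variables are linear in the independent uniform bits of $X^n$, $\bK$ and the $Q_j$. If independence fails, there is therefore a linear identity
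\[
\phi(K_\cJ)=w(X^n)+\sum_jv_j^\top T_j+\psi(K_{\cN\setminus\cJ})
\]
with $\phi\neq0$ and $w\in\cW$. The coefficients of $X^n$ show that $w$ is supported in $\bigcup_lL_l$ and that $v_j=w|_{L_j}\in\cW_j$. Those of $Q_j$ give $v_j^\top G_j'=0$. Since $\phi\neq0$, some $j\in\cJ$ has $v_j\neq0$. For each $j\in\cJ$, a nonzero $v\in\cW_j$ with $v^\top G_j'=0$ exists with probability at most $2^{\dim\cW_j-m'}\leq2^{-\delta n}$.
\end{IEEEproof}

We now verify the conditions of Definition~\ref{def:ach}.

\emph{1) Condition \eqref{eq:c2}.} The erasures of customer $k$ are independent of $\bU=(U_1,\ldots,U_M)$, $\bK$, $X^n$ and the earlier labels. Given all these variables, Step 2 mixes the two conditioned versions of $q_k$ with weights $p_k$ and $\epsilon_k$. By \eqref{eq:marg}, the mixture is $q_k$. Hence the label tuples are i.i.d.\ with law $q$, independently of $(\bU,\bK,X^n)$. It follows that $V_A$ is independent of $\bU$. Customer $k$ receives exactly the positions in $D_{k,U_k}$, where
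\[
D_{k,j}=\{i:j\in S_{k,i}\}.
\]
So $V_\cC$ is a function of $(V_A,U_\cC)$, and the left side of \eqref{eq:c2} is zero.

Call the labels \emph{typical} if their empirical distribution is within $\eta$ of $q$ in $\ell_1$ distance. For fixed $\eta>0$, this fails with exponentially small probability. If $\eta$ is small enough, typical labels have two properties.
\begin{enumerate}
\item[(P1)] A customer with choice $j$ knows at least $(\alpha-\delta)n$ bits of $X^n|_{L_j}$.
\item[(P2)] Let $\cW$ be the space of forms known to a coalition before Step 4. If no member has choice $j$, then $\dim\cW_j\leq(\beta+\delta/2)n$.
\end{enumerate}
Indeed, $\dim\cW_j$ is here the number of positions of $L_j$ that the coalition received, so both follow from the definitions of $\alpha$ and $\beta$.

\emph{2) Condition \eqref{eq:c1}.} For large $n$ we have $m+m'+\delta n\leq(\alpha-\delta)n$. Apply (P1) and Lemma~\ref{lem:code}(i).

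\emph{3) Condition \eqref{eq:c3}.} By part 1, $U_{\cC^c}$ is independent of $(\bK,V_\cC)$ and may be dropped. Condition on $U_\cC$, the labels and the matrices, which are independent of $\bK$, $X^n$ and the $Q_j$. By (P2) and Lemma~\ref{lem:code}(ii), the unchosen files are then independent of $V_\cC$, outside an event of exponentially small probability. On that event the leakage is at most $Nm$ bits. Hence \eqref{eq:c3} holds.

\section{Converse of Theorem~\ref{thm:main}}\label{app:conv}

By \emph{run $\mathbf u$} we mean the protocol conditioned on $\bU=\mathbf u$. Each run has probability $N^{-M}$. So \eqref{eq:c1}--\eqref{eq:c3} and Pinsker's inequality give the following.
\begin{enumerate}
\item[(F1)] In each run the error probability is $o(1)$.
\item[(F2)] The laws of $V_A$ in any two runs are $o(1)$ apart in total variation.
\item[(F3)] In each run, a coalition has $o(n)$ bits of information about the files it did not choose.
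\end{enumerate}
We use only these facts. They persist if the discussion is cut off after so many messages that the cut occurs with probability $o(1)$. We may thus assume that the number of messages is bounded for each $n$.

In run $\mathbf u$, the joint law of the views has the form
\begin{equation}\label{eq:prod}
a(\mathbf k,x^n,\mathbf f)\prod_{k=1}^MW_k(y_k^n\mid x^n)\,b_k(u_k,y_k^n,\mathbf f).
\end{equation}
Here $W_k$ is the channel law, and $b_k$ is the probability that customer $k$'s private randomness produces his messages in $\mathbf f$. The factor $a$ accounts in the same way for Alice's files, inputs and messages. Such a factorization holds at every intermediate time. Given its view, a party's private randomness is independent of everything else.

A \emph{simulated view} of customer $k$ with choice $u$ is $(u,\tilde Y^n,\bF)$, where $\tilde Y^n$ is drawn with fresh randomness and with probabilities proportional to $W_k(\cdot\mid X^n)\,b_k(u,\cdot,\bF)$. If these all vanish, we let $\tilde Y^n$ be fully erased. By \eqref{eq:prod}, this is the conditional law of $V_k$ given $V_A$ in any run with $u_k=u$. By (F1) and (F2), the simulated view yields $K_u$ with probability $1-o(1)$ in \emph{every} run. Fano's inequality then gives $H(\bK\mid X^n,\bF)=o(n)$ in every run.

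\emph{1) First bound.} Take the run $(0,\ldots,0)$ and let $V=(V_1,\ldots,V_M)$. By (F3),
\begin{align}
(N-1)m&\leq H(K_1,\ldots,K_{N-1}\mid V)+o(n)\nonumber\\
&\leq H(X^n\mid V)+o(n).\label{eq:equiv}
\end{align}
The views determine $X^n$ outside the positions erased for everybody. Hence $H(X^n\mid V)\leq n\epsilon$ and $R\leq\epsilon/(N-1)$.

\emph{2) Second bound.} Let customer $k$ choose $0$ and all the others choose $1$. Write $V_{-k}$ for the views of the others, and follow $\Phi=I(V_A;V_k\mid V_{-k})$ through the protocol. Initially $\Phi=0$. A message $F$ from Alice changes it to
\[
I(V_A;V_k\mid V_{-k},F)\leq I(V_A,F;V_k\mid V_{-k})=\Phi.
\]
A message from customer $k$ is treated symmetrically. Messages from the other customers, and Alice's selection of an input $X$, leave $\Phi$ unchanged. After a channel use it equals
\[
I(V_A;V_k\mid V_{-k},Y_{-k})+I(V_A;Y_k\mid V_k,V_{-k},Y_{-k}).
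\]
The first term is at most $\Phi$. The second is at most $I(X;Y_k\mid Y_{-k})\leq p_k\prod_{l\neq k}\epsilon_l$. At the end, (F1) and (F3) give $\Phi\geq I(K_0;\hat K_k\mid V_{-k})\geq m-o(n)$. Hence $R\leq p_k\prod_{l\neq k}\epsilon_l$.

\section{Proof of Theorem~\ref{thm:mal}}\label{app:mal}

We make each customer $k$ show that he knows $X^n|_{D_{k,j}}$ for some $j$, without saying which. The test is a simple conditional disclosure of a secret~\cite{GIKM}. As in the interactive hashing protocols of~\cite{PDMN,DN}, the point is that a cheater who passes has too few received bits left to gain anything.

Let $t=\lceil\eta n\rceil$. Insert the following after Step 2.
\begin{itemize}
\item Alice aborts if the labels are not typical.
\item For $k=1,\ldots,M$ in turn, Alice draws a uniform $\sigma_k\in\mathbb{F}_2^t$ and, for each $j$, a uniform $t\times|D_{k,j}|$ matrix $H_{k,j}$. She publishes these matrices and the $N$ strings $\sigma_k+H_{k,j}X^n|_{D_{k,j}}$. She aborts unless customer $k$ replies with $\sigma_k$.
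\end{itemize}
A missing or malformed message also causes an abort.

An honest customer always gives the right reply. The tests expose at most $MNt$ further forms. For small $\eta$, (P2) therefore still gives $\dim\cW_j\leq(\beta+\delta)n\leq m'-\delta n$. So Appendix~\ref{app:rate} continues to apply when everybody is honest.

Now let $\cC$ be malicious. An honest customer's erasures are independent of everything that the others know before he speaks. Given all that, his labels have law $q_k$ whatever his choice is, and his reply is $\sigma_k$. This proves (i) of Definition~\ref{def:mal}. Property (P1) and Lemma~\ref{lem:code}(i) prove (ii).

For (iii), let $Z$ be the set of positions erased for all of $\cC$. Given the labels and the coalition's inputs, randomness and channel outputs, $X^n|_Z$ is uniform. Call $k\in\cC$ \emph{consistent} if
\[
|D_{k,j}\cap Z|\leq(MN+1)t\quad\text{for some }j,
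\]
and let $u_k$ be the least such $j$. Let $\cU$ be the set of these $u_k$. It is determined before the files are used, so it is independent of $\bK$.

Suppose that $k$ is not consistent. View the rows of the test matrices as forms, and restrict them to $Z$. Each row in test $k$ is then uniform on a space of dimension greater than $(MN+1)t$. Fewer than $MNt$ rows precede it in this and the earlier tests, so it lies in their span with probability at most $2^{-t}$. If this happens for no row, the $Nt$ bits masking $\sigma_k$ are uniform given the matrices and the coalition's earlier view. So $k$ passes with probability at most $(Nt+1)2^{-t}$.

Let $\epsilon_\cC=\prod_{k\in\cC}\epsilon_k$. Outside an event of exponentially small probability, either Alice aborts and the files are never used, or the labels are typical, all of $\cC$ is consistent, and $|Z|\geq(\epsilon_\cC-\eta)n$. In the second case put
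\[
Z^*=\{i:u_k\notin S_{k,i}\text{ for all }k\in\cC\}.
\]
Typicality and \eqref{eq:marg} give $|Z^*|\leq(\epsilon_\cC+\eta)n$. Consistency gives $|Z\setminus Z^*|\leq M(MN+1)t$. Therefore
\[
|Z^*\setminus Z|\leq2\eta n+M(MN+1)t.
\]
An honest coalition with these labels and with choices $u_k$ would receive exactly the complement of $Z^*$. The malicious coalition thus knows only $O(\eta n)$ forms beyond those in (P2), even if it is given all the test forms. For small $\eta$ we again have $\dim\cW_j\leq m'-\delta n$ for all $j\notin\cU$.

Finally, condition on the coalition's view before Step 4 and on the values of the test forms. These are independent of $\bK$, and given them $X^n$ is uniform subject to the value of $\cW(X^n)$. The matrices of Step 4 are drawn afterwards. So Lemma~\ref{lem:code}(ii) applies with $\cJ=\cN\setminus\cU$. The exceptional events contribute at most $Nm$ times an exponentially small probability, whatever the strategy. This proves (iii).

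\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Since $p_2<1/2$, we have $1\leq g<N$ and $y>0$. The inequality $y\leq\epsilon_2$ is equivalent to $\epsilon_2(g-1)\leq(N-1)p_2$. This is clear if $g=1$. Otherwise $\epsilon_2<(N-1)/N$, and it follows from $g-1<Np_2$.

\emph{1) Labels.} Put
\[
\rho=\min\Big(p_1,\frac{\epsilon_1}{N-1+y/p_2}\Big),\qquad e=\epsilon_1-(N-1)\rho,
\]
so that $ep_2\geq\rho y$. Customer $1$ uses $\mathrm{Single}(\rho)$. Customer $2$ proceeds as follows.
\begin{itemize}
\item If $S_1=\{j\}$, then $S_2=\{j\}$ with probability $p_2$, and $S_2=\cN\setminus\{j\}$ with probability $\epsilon_2-y$. With probability $y$, $S_2$ is a uniform $(g-1)$-subset of $\cN\setminus\{j\}$.
\item If $S_1=\emptyset$, then $S_2$ is a uniform $g$-subset of $\cN$ with probability $Np_2/g$, and is empty otherwise.
\item In all other cases he uses $\mathrm{Single}(0)$.
\end{itemize}
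In the first case, a file $u\neq j$ lies in $S_2$ with probability $\epsilon_2-y\frac{N-g}{N-1}=p_2$. So \eqref{eq:marg} holds throughout.

\emph{2) Sums.} Let $\Gamma\subseteq\cN$ have size $g$. For each $j\in\Gamma$, the label pair $(\{j\},\Gamma\setminus\{j\})$ has probability $\theta=\rho y/\binom{N-1}{g-1}$. The pair $(\emptyset,\Gamma)$ has probability $ep_2/\binom{N-1}{g-1}\geq\theta$.

We replace Step 3 of Protocol~\ref{prot}. Alice stops if the labels are not typical. Otherwise she forms, by a fixed rule, $\lfloor(\theta-\eta)n\rfloor$ disjoint \emph{groups} for each $\Gamma$. A group consists of one position of each of the $g+1$ kinds just listed. Its position labelled $(\emptyset,\Gamma)$ is its \emph{mask}. Alice publishes the sum of the bits in each group. She lets $L_j$ consist of the positions labelled $(\{j\},\{j\})$ and the grouped positions with $S_1=\{j\}$. Steps 4 and 5 are run with
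\[
\alpha=\rho(p_2+y),\qquad\beta=\rho y\,\frac{g-1}{N-1},
\]
for which $\alpha-\beta=\rho\epsilon_2$.

\emph{3) Analysis.} We have $|L_j|\geq(\alpha-O(\eta))n$. If $U_1=j$, customer $1$ received all of $L_j$. If $U_2=j$, customer $2$ received the positions labelled $(\{j\},\{j\})$. In each group with $\Gamma\ni j$, he received every position except the one in $L_j$, and the sum gives him that one. This proves (P1).

Now suppose that no member of a coalition chose $j$. Its space $\cW$ is spanned by the received bits and the group sums. Let $w\in\cW$ be supported in $\bigcup_lL_l$. Positions labelled $(\{j\},\{j\})$ are neither received nor grouped, so $w$ vanishes on them. Take a group with $\Gamma\ni j$, and suppose that $U_2\notin\Gamma$ or that customer $2$ is not in the coalition. Then the coalition received neither the mask nor the member in $L_j$. These two positions thus have the same coefficient in $w$. It is zero, because the mask lies in no $L_l$. Only groups with $\Gamma\supseteq\{j,U_2\}$ remain, and there are at most $\beta n$ of them. This proves (P2).

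The label distribution and (P1)--(P2) are all that Appendices~\ref{app:rate} and~\ref{app:mal} use. So every rate below $\rho\epsilon_2$ is achievable, also against malicious customers.

For (i), we have $\rho=p_1$ exactly when $1/p_1\geq N+y/p_2$. In general $y/p_2\leq1/p_2-1$, and $y/p_2=1/p_2-2$ when $g=1$. For (ii), note that
\[
\frac{\epsilon_1\epsilon_2}{N-1+\epsilon_2/p_2}=\frac{\epsilon_1\epsilon_2/(N-1)}{1+1/z}=\frac{\epsilon_1p_2}{1+z},
\]
and that the last two numerators are at least $\RUB$.

\section{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

Facts (F1)--(F3), \eqref{eq:prod} and \eqref{eq:equiv} do not depend on the input alphabet. Work in the run $(0,\ldots,0)$. Let $V$ be the real views of all the customers, and let $Z$ be the set of positions erased in all of them, so that $\E|Z|=n\epsilon$.

We will draw several simulated views, independently given $V_A$. Let $\Pi$ be their erasure patterns, and put
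\[
\Omega=(V,\Pi),\qquad\Delta=I(V_A;\Pi\mid V).
\]
Then $\Delta$ is at most $n$ times the number of simulated views. For a pattern-based protocol, the law of $\Pi$ given $(V_A,V)$ depends only on $\bF$, and so $\Delta=0$.

\subsection{Proof of \eqref{eq:lim1}}

Simulate every customer with choice $1$. Let $B_k$ be the set of positions of $Z$ received in the $k$th simulated view, and let $B=\bigcap_kB_k$. By (F2) and \eqref{eq:prod}, the joint law of the simulated views is $o(1)$ away from that of the views in run $(1,\ldots,1)$. Hence $\E|B|\leq np_1\cdots p_M+o(n)$.

Put $\mu=\ell n\epsilon-H(X^n\mid\Omega)$. By \eqref{eq:equiv},
\begin{equation}\label{eq:mu}
\mu\leq\ell n\epsilon-(N-1)m+\Delta+o(n).
\end{equation}
Write $X_D$ for $X^n|_D$. Let $D,D'\subseteq Z$ be determined by $\Omega$. Expanding $H(X^n\mid\Omega)$ along $D$, $D'\setminus D$ and the rest of $Z$ gives
\[
H(X^n\mid\Omega)\leq\ell\,\E|Z|-I(X_D;X_{D'}\mid X_{D\cap D'},\Omega).
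\]
So this mutual information is at most $\mu$. Now use the general inequality
\[
H(K|W)\leq H(K|S,W)+H(K|S',W)+I(S;S'|W).
\]
It shows that $h(D)=H(K_1\mid X_D,\Omega)$ satisfies
\[
h(D\cap D')\leq h(D)+h(D')+\mu.
\]
The pair $(X_{B_k},\Omega)$ determines the $k$th simulated view, so $h(B_k)=o(n)$. Thus $h(B)\leq(M-1)\mu+o(n)$. With (F3),
\begin{align*}
m-\Delta-o(n)&\leq H(K_1\mid\Omega)\leq\ell\,\E|B|+h(B)\\
&\leq\ell np_1\cdots p_M+(M-1)\mu+o(n).
\end{align*}
Substitute \eqref{eq:mu} and divide by $n\ell$. The terms in $\Delta$ add up to $M\Delta\leq M^2n$, which gives \eqref{eq:lim1}.

\subsection{Proof of \eqref{eq:lim2}}

Simulate customer $1$ with each choice $1,\ldots,N-2$, and customer $2$ with choice $N-1$. Let $Z'\subseteq Z$ be the set of positions erased in all the real and simulated views. The pair $(X_{Z\setminus Z'},\Omega)$ determines the simulated views, and these yield $K_1,\ldots,K_{N-1}$. By (F3) and Fano's inequality,
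\[
(N-1)m\leq\ell(n\epsilon_1\epsilon_2-\E|Z'|)+\Delta+o(n),
\]
where $\Delta\leq(N-1)n$. It remains to show, uniformly in $i$, that
\begin{equation}\label{eq:waste}
P[i\in Z']\geq(1-(N-1)p_1)^+(1-2p_2)^+-o(1).
\end{equation}
We use convexity in each customer's variables separately, a device familiar from interactive function computation~\cite{MI}.

Fix Alice's files and private randomness. Her inputs and messages are then functions of the transcript. Draw the erasure patterns in advance. For a partial transcript $s$ consistent with Alice's behaviour, let $f_u(s)$ be the probability that customer $1$, with choice $u$, produces his messages in $s$. Let $f_u'(s)$ be the probability that he does so and that position $i$ is unerased for him. Define $g_u,g_u'$ likewise for customer $2$. Then $s$ has probability $f_ug_w$ in run $(u,w)$. Put
\[
\Psi(s)=\Big(f_0-\sum_{u=0}^{N-2}f_u'\Big)^+\big(g_0-g_0'-g_{N-1}'\big)^+.
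\]
When customer $1$ speaks, each $f_u$ and $f_u'$ splits additively over his possible messages, and $g_u,g_u'$ do not change. Since $x\mapsto x^+$ is subadditive, the sum of $\Psi$ over the extensions of $s$ is at least $\Psi(s)$. The same holds for customer $2$, and Alice's messages change nothing. The sum of $\Psi$ over complete transcripts is therefore at least its initial value $(1-(N-1)p_1)^+(1-2p_2)^+$.

Given a complete transcript, all the real and simulated views are independent. Customer $1$'s view with choice $u$ has position $i$ unerased with probability $f_u'/f_u$, read as $0$ if $f_u=0$, and likewise for customer $2$. By the union bound, the probability that the transcript is $s$ and $i\in Z'$ is at least
\[
f_0g_0\Big(1-\sum_{u=0}^{N-2}\frac{f_u'}{f_u}\Big)^+\Big(1-\frac{g_0'}{g_0}-\frac{g_{N-1}'}{g_{N-1}}\Big)^+.
\]
This differs from $\Psi(s)$ by at most
\[
\sum_{u=1}^{N-2}|f_ug_0-f_0g_0|+|f_0g_{N-1}-f_0g_0|.
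\]
Sum over $s$ and average over Alice's files and randomness. Given $V_A$, her randomness has the same law in every run. So each of these $N-1$ terms becomes the $\ell_1$ distance between the laws of $V_A$ in two runs. By (F2) this is $o(1)$, and it does not depend on $i$. This proves \eqref{eq:waste}.

\end{document}
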